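\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\con}{\mathfrak c}
\newcommand{\alg}{\mathfrak A}
\newcommand{\algb}{\mathfrak B}
\newcommand{\algc}{\mathfrak C}
\newcommand{\leb}{\mathfrak L}
\newcommand{\ma}{\mathfrak M}
\newcommand{\nul}{\mathcal N}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\SL}{\mathsf{SL}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\add}{add}
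\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\upr}{up}
\DeclareMathOperator{\lwr}{low}

\begin{document}

\title{On strong liftings for compact spaces of weight $\omega_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $\ZFC$ does not decide whether every strictly positive Radon measure on a compact space of weight $\omega_1$ has a strong lifting. The answer is positive under Martin's Axiom, while consistently there is a counterexample on an at most two-to-one preimage of the Cantor set. We also find an equivalent condition on the measure algebra.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{lifting} of a complete probability space $(K,\Sigma,\mu)$ is a Boolean homomorphism $\rho$ from the measure algebra of $\mu$ into $\Sigma$ which picks a representative from each class. Liftings always exist, by the theorem of von Neumann and Maharam (see \cite[341K]{Fremlin}). If $\mu$ is a strictly positive Radon measure on a compact space $K$, then $\rho$ is called \emph{strong} if $U\sub\rho(U^\bullet)$ for every open set $U$, where $U^\bullet$ is the class of $U$. Strong liftings are the main tool for disintegrating a measure into measures concentrated on fibres (see \cite{IT}).

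Their existence depends on the weight of $K$. They exist if $K$ is metrizable (see \cite{IT,Graf}). Losert \cite{Losert} showed in $\ZFC$ that they need not exist in general, and there are counterexamples of weight $\omega_2$ (see \cite[\S453]{Fremlin} and the introduction of \cite{GG}). For the one cardinal in between, Mokobodzki \cite{Mokobodzki} and Fremlin \cite{Fremlin77} proved that the Continuum Hypothesis implies the following statement.
\begin{itemize}
\item[$\SL$:] Every strictly positive Radon probability on a compact space of weight at most $\omega_1$ has a strong lifting.
\end{itemize}
To our knowledge, the status of $\SL$ without $\CH$ has remained open.

\begin{problem}\label{problem}
Is $\SL$ a theorem of $\ZFC$? If not, is it consistent with the negation of $\CH$?
\end{problem}

In another common terminology, $\SL$ says that $[0,1]^{\omega_1}$ has the universal strong lifting property.

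Neither of the classical methods applies here. The proof from $\CH$ is a recursion over the measure algebra which discards null sets along the way, so the size of the algebra must not exceed the additivity of the measure (cf.\ \cite[\S535]{Fremlin}). Once $\CH$ fails, this condition fails for all Radon measures of Maharam type $\omega_1$, even under Martin's Axiom. Losert's argument, in turn, needs $\omega_2$ independent coordinates.

We answer both questions of Problem \ref{problem}.

\begin{theorem}\label{negative}
Every model of $\ZFC$ has a ccc forcing extension in which $\SL$ fails. In this extension there are strictly positive Radon probabilities without strong liftings
\begin{enumerate}[(a)]
\item on a first countable compact space of weight $\omega_1$ which has an at most two-to-one continuous map onto the Cantor set,
\item on the cube $2^{\omega_1}$.
\end{enumerate}
If the ground model satisfies $\CH$, then $\con=\omega_2$ in the extension.
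\end{theorem}

\begin{theorem}\label{positive}
Each of the following assumptions implies $\SL$:
\begin{enumerate}[(a)]
\item $\add(\nul)>\omega_1$, which follows from Martin's Axiom and $\neg\CH$,
\item $\cof(\nul)=\omega_1$,
\item $\con=\omega_2$ and $\mathcal P(\omega)$ has the weak Freese--Nation property, as happens after adding $\omega_2$ Cohen reals to a model of $\CH$.
\end{enumerate}
\end{theorem}

So the least weight of a compact space with a strictly positive Radon measure having no strong lifting can be either $\omega_1$ or $\omega_2$, and both values are consistent with $\con=\omega_2$.

The counterexample (see Section \ref{section:example}) is obtained by splitting $\omega_1$ points of the Cantor set. The form of the contradiction is the same as in Losert's work: the liftings of two sets are forced to share a point outside the support of their intersection. The two sets come from a family of $\omega_1$ functions having many subfamilies captured by slaloms. Such a family is added (see Section \ref{section:forcing}) by a variant of the localization forcing; partial localizations of a similar kind were used in \cite{BK}.

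Theorem \ref{positive} is derived (see Section \ref{section:positive}) from an interpolation property of subsets of the measure algebra. Part (b) is a routine extension of the Mokobodzki--Fremlin theorem, and part (c) adapts the method by which Borel liftings are built in the Cohen model (see \cite{CFZ} and \cite[\S535]{Fremlin}). Finally, we show (see Section \ref{section:converse}) that the interpolation property is also necessary, which gives a description of $\SL$ free of topology.

\begin{theorem}\label{characterization}
$\SL$ holds if and only if every subset of size at most $\omega_1$ of the measure algebra of $2^{\omega_1}$ is interpolable in the sense of Definition \ref{interpolable}.
\end{theorem}

\section{Preliminaries}\label{section:preliminaries}

All compact spaces are Hausdorff and all measures on them are complete Radon probabilities. For a Boolean algebra $\algb$ we put $\algb^+=\algb\sm\{0\}$, and we say that $a$ \emph{meets} $b$ if $a\wedge b\neq0$. A set $L\sub\algb$ is \emph{dense} if every element of $\algb^+$ lies above a nonzero element of $L$.

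Let $\mu$ be a measure on $K$, with domain $\Sigma$ and measure algebra $\algb$. The \emph{support} of $a\in\algb$ is the closed set
\[\supp(a)=\{x\in K\colon a\text{ meets }U^\bullet\text{ for every open }U\ni x\}.\]
It increases with $a$, and $\supp(F^\bullet)\sub F$ for closed $F$.

\begin{remark}\label{supports}
Let $E\in\Sigma$. By inner regularity, $E\sm\supp(E^\bullet)$ is null, and for each $\varepsilon>0$ there is $b\leq E^\bullet$ such that $\mu(b)>\mu(E)-\varepsilon$ and $\supp(b)\sub E$.

If $\rho$ is a strong lifting, then $\rho(a)\sub\supp(a)$ for every $a\in\algb$. Indeed, if $x\in\rho(a)\cap U$ and $U$ is open, then $x\in\rho(a\wedge U^\bullet)$, so $a$ meets $U^\bullet$.
\end{remark}

Strong liftings will be produced by the usual passage from filters to ultrafilters, in the following form.

\begin{lemma}\label{criterion}
Let $\mu$ be strictly positive. Suppose that $\theta\colon\algb^+\to\Sigma$ satisfies $0\neq\theta(a)^\bullet\leq a$ for every $a$, and
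\begin{equation}\label{coherent}
\theta(a_1)\cap\ldots\cap\theta(a_n)\sub\supp(a_1\wedge\ldots\wedge a_n)
\end{equation}
for all $a_1,\ldots,a_n\in\algb^+$. Then $\mu$ has a strong lifting.
\end{lemma}

\begin{proof}
For $x\in K$ the family $\{a\colon x\in\theta(a)\}\cup\{U^\bullet\colon x\in U,\ U\text{ open}\}$ is centered. Extend it to an ultrafilter $\mathcal F_x$ and put $\rho(a)=\{x\colon a\in\mathcal F_x\}$. Then $\rho\colon\algb\to\mathcal P(K)$ is a Boolean homomorphism and $U\sub\rho(U^\bullet)$ for open $U$. We have $\theta(b)\sub\rho(a)$ whenever $0\neq b\leq a$, so by exhaustion $\rho(a)$ contains a measurable set of class $a$. In the same way $K\sm\rho(a)$ contains a measurable set of class $\neg a$. As $\mu$ is complete, $\rho(a)\in\Sigma$ and $\rho(a)^\bullet=a$.
\end{proof}

Our examples are Stone spaces. Let $\alg$ be a subalgebra of a probability algebra $\algb$, dense in the measure metric. The measure of $\algb$ induces a strictly positive measure on the Stone space of $\alg$, and the measure algebra of the latter is canonically identified with $\algb$. An ultrafilter $x$ on $\alg$ then belongs to $\supp(b)$ if and only if every element of $x$ meets $b$.

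The letter $\lambda$ stands for the standard measure on $2^\omega$ and on its powers, and $[\sigma]$ for the basic clopen subset of $2^\omega$ given by $\sigma\in2^{<\omega}$. Let $\leb$ be the measure algebra of $2^\omega$, and let $\ma$ be the measure algebra of $\Omega=(2^\omega)^{\omega_1}\cong2^{\omega_1}$. We identify measurable subsets of these two spaces with their classes.

For $\alpha<\omega_1$ let $\ma_\alpha$ be the complete subalgebra of elements of $\ma$ depending on coordinates below $\alpha$, so that $\ma=\bigcup_\alpha\ma_\alpha$. Let $\lwr_\alpha(a)$ be the largest element of $\ma_\alpha$ below $a$, and $\upr_\alpha(a)$ the smallest one above $a$. For $b\in\ma_\alpha$ we have $\upr_\alpha(b\wedge a)=b\wedge\upr_\alpha(a)$.

A \emph{slalom} is a sequence $S$ of subsets of $\omega$ with $|S(n)|\leq2^n$. For $f,g\in\omega^\omega$ we write $f\in^*S$ if $f(n)\in S(n)$ for all but finitely many $n$, and $f\leq^*g$ if $f(n)\leq g(n)$ for all but finitely many $n$. The cardinal invariants of the Lebesgue null ideal $\nul$ are as in \cite{BJ}.

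\section{Construction using split points}\label{section:example}

The construction relies on the following principle.
\begin{itemize}
\item[$(*)$] There is $X\sub\omega^\omega$ of size $\omega_1$ such that for every $G\sub\omega^\omega$ of size at most $\omega_1$ there is a slalom $S$ satisfying
\[\forall g\in G\ \exists f\in X\ \ (f\in^*S\text{ and }f\not\leq^*g).\]
\end{itemize}
Such a set $X$ is unbounded with respect to $\leq^*$. Moreover, $(*)$ implies $\con>\omega_1$, since no slalom works for $G=\omega^\omega$.

Throughout this section we assume $(*)$, witnessed by $X$, and $\non(\nul)=\omega_1$.

Let $\Gamma$ be the subgroup of $2^\omega$ generated by a non-null set of size $\omega_1$ and the eventually zero sequences. By the zero--one law $\Gamma$ has outer measure $1$. As $|\Gamma|=\omega_1<\con$, we can choose pairwise distinct cosets $T_{f,h}$ of $\Gamma$, for $(f,h)\in X\times X$. Let $T$ be their union.

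For $n,k\in\omega$ and $t\in2^\omega$ define
\begin{align*}
W_{n,k}&=\{x\in2^\omega\colon x(i)=0\text{ whenever }k\leq i<k+2n+3\},\\
R_n(t)&=[t|n]\sm[t|(n+1)].
\end{align*}
For $t\in T_{f,h}$ put
\[U_t=\bigcup_{n\in\omega}R_n(t)\cap\big(W_{n,f(n)}\cup W_{n,h(n)}\big).\]
Let $\alg\sub\leb$ be the algebra generated by the clopen sets and $\{U_t\colon t\in T\}$. Let $K$ be its Stone space and $\mu$ the induced measure on $K$. The measure algebra of $\mu$ is $\leb$.

\begin{theorem}\label{example}
The space $K$ and the strictly positive measure $\mu$ have the following properties:
\begin{itemize}
\item $K$ is first countable and has weight $\omega_1$,
\item the natural surjection $\pi\colon K\to2^\omega$ is at most two-to-one,
\item $\mu$ has no strong lifting.
\end{itemize}
\end{theorem}

We first describe the points of $K$.

\begin{lemma}\label{fibres}
Let $x\in K$ and $s=\pi(x)$. If $s\notin T$, then $x$ is generated by the sets $[s|m]$, $m\in\omega$. If $s\in T$, then $x$ is generated by these sets together with either $U_s$ or its complement.
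\end{lemma}

\begin{proof}
If $t\in T$ and $t\notin[s|m]$, then $[s|m]$ intersects only finitely many $R_n(t)$, so $U_t\cap[s|m]$ is clopen. Hence the filter generated by the sets $[s|m]$ decides every clopen set and every $U_t$ with $t\neq s$.
\end{proof}

For $t\in T$ we denote by $t^+$ the point of $\pi^{-1}(t)$ which contains $U_t$, provided that there is one.

For $b\in\leb$ and $n\in\omega$ we have
\begin{equation}\label{mixing}
\lim_{k\to\infty}\lambda(b\wedge W_{n,k})=2^{-2n-3}\lambda(b).
\end{equation}
This is clear for clopen $b$ and follows in general by approximation. So for each $b\in\leb$ we can fix $g_b\in\omega^\omega$ with the following property: if $\sigma\in2^{n+1}$, $b$ meets $[\sigma]$ and $k\geq g_b(n)$, then $b$ meets $[\sigma]\cap W_{n,k}$.

Recall that $t$ is a \emph{density point} of $b$ if $2^n\lambda(b\wedge[t|n])\to1$. The density points of $b$ form a set of measure $\lambda(b)$.

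\begin{lemma}\label{reach}
Let $t\in T_{f,h}$ be a density point of $b\in\leb$. If $f\not\leq^*g_b$ or $h\not\leq^*g_b$, then $t^+$ exists and belongs to $\supp(b)$.
\end{lemma}

\begin{proof}
By symmetry assume that $f\not\leq^*g_b$. The set $R_n(t)$ is one half of $[t|n]$, so $b$ meets it for all large $n$. It is also of the form $[\sigma]$ with $\sigma\in2^{n+1}$. Thus for infinitely many $n$ the element $b$ meets $R_n(t)\cap W_{n,f(n)}$, which is a subset of $U_t\cap[t|n]$. So $b$ meets $U_t\cap[t|m]$ for every $m$. By Lemma \ref{fibres} these sets generate the ultrafilter $t^+$.
\end{proof}

\begin{proposition}\label{obstruction}
There is no map $\theta$ from $\leb$ to the $\mu$-measurable sets such that $\theta(a)^\bullet=a$ and $\theta(a)\cap\theta(a')\sub\supp(a\wedge a')$ for all $a,a'\in\leb$.
\end{proposition}

\begin{proof}
Suppose that $\theta$ is such a map. For a slalom $S$ let
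\[a_S=2^\omega\sm\bigcup_{n\in\omega}\bigcup_{k\in S(n)}W_{n,k}.\]
Then $\lambda(a_S)\geq1-\sum_n2^n2^{-2n-3}=3/4$. By Remark \ref{supports} there is $b_S\in\leb$ with
\[\lambda(b_S)>1/2\quad\text{and}\quad\supp(b_S)\sub\theta(a_S).\]
For $h\in X$ let $a_h$ and $b_h$ be the elements associated with the slalom $n\mapsto\{h(n)\}$. We make four choices, in this order.
\begin{enumerate}
\item Let $S$ be the slalom given by $(*)$ for $G=\{g_{b_h}\colon h\in X\}$.
\item As $X$ is unbounded, there is $h\in X$ with $h\not\leq^*g_{b_S}$.
\item By the choice of $S$, there is $f\in X$ with $f\in^*S$ and $f\not\leq^*g_{b_h}$.
\item As $b_S$ meets $b_h$ and $T_{f,h}$ has outer measure $1$, some $t\in T_{f,h}$ is a density point of $b_S\wedge b_h$.
\end{enumerate}
Applying Lemma \ref{reach} to $b_S$ and to $b_h$, we get
\[t^+\in\supp(b_S)\cap\supp(b_h)\sub\theta(a_S)\cap\theta(a_h)\sub\supp(a_S\wedge a_h).\]
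Now take $m$ such that $f(n)\in S(n)$ for all $n\geq m$. The set $U_t\cap[t|m]$ belongs to $t^+$ and is contained in $\bigcup_{n\geq m}(W_{n,f(n)}\cup W_{n,h(n)})$. For $n\geq m$ the set $W_{n,f(n)}$ is disjoint from $a_S$, and $W_{n,h(n)}$ is disjoint from $a_h$. Hence $U_t\cap[t|m]$ does not meet $a_S\wedge a_h$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
By Lemma \ref{fibres}, $K$ is first countable and $\pi$ is at most two-to-one. By Remark \ref{supports} and Proposition \ref{obstruction}, $\mu$ has no strong lifting. In particular $K$ is not metrizable, and since $|\alg|\leq\omega_1$, its weight is $\omega_1$.
\end{proof}

\begin{corollary}\label{cube}
There is a strictly positive measure on $2^{\omega_1}$ with no strong lifting.
\end{corollary}

\begin{proof}
Embed $K$ into the $\lambda$-null set $\{x\in2^{\omega_1}\colon x|\omega=0\}$ and let $\nu=(\mu+\lambda)/2$. Then $\leb$ is the principal ideal below $K^\bullet$ in the measure algebra of $\nu$, and its elements have the same supports in $2^{\omega_1}$ as in $K$. The restriction to $\leb$ of a strong lifting of $\nu$ would contradict Proposition \ref{obstruction}.
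\end{proof}

\section{Forcing the principle $(*)$}\label{section:forcing}

Fix uncountable sets $Y_i\sub\omega_1$, $i<\omega_2$, with pairwise countable intersections; such a family exists in $\ZFC$ (see \cite[Chapter II, \S1]{Kunen}). We will add functions $f_\xi$, $\xi<\omega_1$, and slaloms $S_i$, $i<\omega_2$, so that $f_\xi\in^*S_i$ for $\xi\in Y_i$.

A condition $p\in\mathbb P$ consists of
\begin{itemize}
\item a number $n_p\in\omega$ and finite sets $u_p\sub\omega_1$, $v_p\sub\omega_2$,
\item functions $f^p_\xi\colon n_p\to\omega$, for $\xi\in u_p$,
\item functions $S^p_i\colon n_p\to[\omega]^{<\omega}$ with $|S_i^p(m)|\leq2^m$, for $i\in v_p$.
\end{itemize}
We put $q\leq p$ if $n_q\geq n_p$, $u_q\supseteq u_p$, $v_q\supseteq v_p$, the functions of $q$ extend the corresponding functions of $p$, and
\begin{equation}\label{promise}
f^q_\xi(m)\in S^q_i(m)\quad\text{whenever }i\in v_p,\ \xi\in u_p\cap Y_i,\ n_p\leq m<n_q.
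\end{equation}

\begin{theorem}\label{forcing}
The forcing $\mathbb P$ is ccc and forces $(*)$.
\end{theorem}

If $n_p=n_q$ and $p,q$ agree on their common coordinates, then their union is a common extension. So $\mathbb P$ is ccc by the $\Delta$-system lemma. Every condition can be lengthened, using the values $0$ and $\{0\}$, and new coordinates can be added freely. Hence a generic filter yields functions $f_\xi\in\omega^\omega$ and slaloms $S_i$, and by (\ref{promise}) we have $f_\xi\in^*S_i$ for $\xi\in Y_i$.

\begin{lemma}\label{escape}
For every name $\dot g$ for an element of $\omega^\omega$ there is a countable $J\sub\omega_2$ with the following property. For each $i\in\omega_2\sm J$ there is $\xi\in Y_i$ such that $\Vdash\dot f_\xi\not\leq^*\dot g$.
\end{lemma}

\begin{proof}
For each $m$ fix a maximal antichain $\mathcal A_m$ of conditions deciding $\dot g(m)$. Let $Z$ be the union of the sets $u_r$, and $J$ the union of the sets $v_r$, over $r\in\bigcup_m\mathcal A_m$. Both are countable. Given $i\notin J$, choose
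\[\xi\in Y_i\sm\Big(Z\cup\bigcup_{j\in J}Y_j\Big).\]
Let $p$ be a condition with $\xi\in u_p$, and let $m\geq n_p$ satisfy $2^m\geq|u_p|$. It is enough to find $q'\leq p$ forcing $\dot f_\xi(m)>\dot g(m)$.

Take $r\in\mathcal A_m$ and $q\leq p,r$ with $n_q>m$, and let $k$ be such that $r\Vdash\dot g(m)=k$. Obtain $q'$ from $q$ by changing only the following values:
\[f^{q'}_\xi(m)=k+1,\qquad S_j^{q'}(m)=\{f^{q'}_\eta(m)\colon\eta\in u_p\}\quad\text{for }j\in v_p\sm J.\]
As $|u_p|\leq2^m$, this is a condition. No coordinate in $Z$ or in $J$ has been changed, so $q'\leq r$. To see that $q'\leq p$, we only have to check (\ref{promise}) at $m$. For $j\in v_p\sm J$ it holds by definition. For $j\in v_p\cap J$ it is inherited from $q$, because $\xi\notin Y_j$. Finally, $q'$ forces $\dot f_\xi(m)=k+1>\dot g(m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{forcing}]
In the extension let $X=\{f_\xi\colon\xi<\omega_1\}$, and let $G\sub\omega^\omega$ have size at most $\omega_1$. Choose a name for each $g\in G$ and let $J_g$ be the set given for it by Lemma \ref{escape}. Cardinals are preserved, so there is $i\in\omega_2\sm\bigcup_{g\in G}J_g$. The slalom $S_i$ is as required in $(*)$. In particular $X$ is unbounded, so $|X|=\omega_1$.
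\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
Force with $\mathbb P$ and then add $\omega_1$ random reals, using the measure algebra of $2^{\omega_1}$. The iteration is ccc. The random reals form a non-null set, so $\non(\nul)=\omega_1$ in the final model.

The second step preserves $(*)$. Indeed, measure algebras are ccc and $\omega^\omega$-bounding. So for every $G\sub\omega^\omega$ of size at most $\omega_1$ in the final model there is $G'\sub\omega^\omega$ of size at most $\omega_1$ in the intermediate model such that each element of $G$ is $\leq^*$-below an element of $G'$. A slalom which works for $G'$ works for $G$.

Now apply Theorem \ref{example} and Corollary \ref{cube}. If the ground model satisfies $\CH$, then counting names gives $\con\leq\omega_2$, and $(*)$ gives $\con\geq\omega_2$.
\end{proof}

\section{Strong liftings from interpolation}\label{section:positive}

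\begin{definition}\label{interpolable}
A set $D\sub\ma$ is \emph{interpolable} if there are countable sets $E_\gamma\sub\ma$, $\gamma<\omega_1$, and for each $a\in\ma^+$ an ordinal $\gamma(a)<\omega_1$ and a nonzero $a^*\leq a$, such that the following holds. Whenever $a_1,\ldots,a_n\in\ma^+$, $d\in D$ and $a_1\wedge\ldots\wedge a_n\leq d$, there is $e\in E_\gamma$, where $\gamma=\max_i\gamma(a_i)$, with
\[a_1^*\wedge\ldots\wedge a_n^*\leq e\leq d.\]
\end{definition}

\begin{theorem}\label{sufficiency}
If every subset of $\ma$ of size at most $\omega_1$ is interpolable, then $\SL$ holds.
\end{theorem}

\begin{proof}
Let $\mu$ be a strictly positive measure on a compact space $K$ with a base $\mathcal U$ of size at most $\omega_1$.

Assume first that the measure algebra of $\mu$ is isomorphic to $\ma$, and identify the two. Apply Definition \ref{interpolable} to $D=\{(K\sm U)^\bullet\colon U\in\mathcal U\}$. Let $\varphi$ be any lifting of $\mu$, and put
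\[N_\gamma=\bigcup_{e\in E_\gamma}\big(\varphi(e)\sm\supp(e)\big),\qquad\theta(a)=\varphi(a^*)\sm N_{\gamma(a)}.\]
Each $N_\gamma$ is null, so $\theta(a)^\bullet=a^*$. By Lemma \ref{criterion} it remains to check (\ref{coherent}).

Suppose that $x\in\bigcap_i\theta(a_i)$ and $x\notin\supp(\bigwedge_ia_i)$. There is $U\in\mathcal U$ with $x\in U$ and $\bigwedge_ia_i\leq(K\sm U)^\bullet$. Let $\gamma=\max_i\gamma(a_i)$ and take $e\in E_\gamma$ with $\bigwedge_ia_i^*\leq e\leq(K\sm U)^\bullet$. Then $x\in\varphi(e)$ and $x\notin N_\gamma$, so $x\in\supp(e)\sub K\sm U$, a contradiction.

In the general case consider the Radon product of $\mu$ and $\lambda$ on $K\times\Omega$. It is strictly positive and its measure algebra is homogeneous of Maharam type $\omega_1$, hence isomorphic to $\ma$. By the first part it has a strong lifting $\rho$. For measurable $E\sub K$ put
\[\theta(E^\bullet)=\{x\in K\colon(x,y)\in\rho((E\times\Omega)^\bullet)\text{ for almost all }y\in\Omega\}.\]
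By Fubini's theorem for Radon products (see \cite[\S417]{Fremlin}), $\theta(E^\bullet)$ differs from $E$ by a null set. Let $x\in\bigcap_{i\leq n}\theta(E_i^\bullet)$ and $E=\bigcap_{i\leq n}E_i$. For some $y$ the point $(x,y)$ lies in $\rho((E\times\Omega)^\bullet)$, and so in the support of $(E\times\Omega)^\bullet$. Hence $x\in\supp(E^\bullet)$, and Lemma \ref{criterion} applies again.
\end{proof}

We say that $E$ \emph{interpolates between $L$ and $D$} if for all $a\in L$ and $d\in D$ with $a\leq d$ there is $e\in E$ with $a\leq e\leq d$.

\begin{lemma}\label{chain}
Let $(L_\gamma)_{\gamma<\omega_1}$ be an increasing sequence of subsets of $\ma$, each closed under finite meets, whose union is dense. If for each $\gamma$ some countable set $E_\gamma$ interpolates between $L_\gamma$ and $D$, then $D$ is interpolable.
\end{lemma}

\begin{proof}
Choose $\gamma(a)$ and a nonzero $a^*\leq a$ with $a^*\in L_{\gamma(a)}$. If $\bigwedge_ia_i\leq d$ and $\gamma=\max_i\gamma(a_i)$, then $\bigwedge_ia_i^*$ is an element of $L_\gamma$ below $d$.
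\end{proof}

By Theorem \ref{sufficiency}, the next three propositions prove Theorem \ref{positive}. In all of them $D\sub\ma$ has size at most $\omega_1$.

\begin{proposition}
If $\add(\nul)>\omega_1$, then $D$ is interpolable.
\end{proposition}

\begin{proof}
By Bartoszy\'nski's theorem (see \cite[Section 2.3]{BJ}), the assumption implies that for any $\omega_1$ functions in $\omega^\omega$ there is a slalom $S$ such that $f\in^*S$ for each of them. We need a standard consequence of this, a simultaneous version of Lusin's theorem.

\begin{claim}
For each $\alpha<\omega_1$ there are $z_{\alpha,m}\in\ma_\alpha$, $m\in\omega$, with supremum $1$, such that $\{\lwr_\alpha(d)\wedge z_{\alpha,m}\colon d\in D\}$ is countable for every $m$.
\end{claim}

\begin{proof}
Let $\algc$ be the countable algebra of clopen sets depending on coordinates below $\alpha$. For $d\in D$ choose $c^d_n\in\algc$ with $\lambda(c^d_n\mathbin{\triangle}\lwr_\alpha(d))\leq8^{-n}$. There are sets $S(n)\sub\algc$ with $|S(n)|\leq2^n$ such that for every $d\in D$ we have $c^d_n\mathbin{\triangle}c^d_{n+1}\in S(n)$ for all large $n$. We may discard from $S(n)$ the elements of measure greater than $2\cdot8^{-n}$. Put
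\[z_{\alpha,m}=\neg\bigvee_{n\geq m}\bigvee S(n).\]
Then $\lambda(z_{\alpha,m})\geq1-\sum_{n\geq m}2\cdot4^{-n}$, which tends to $1$. For fixed $d$ and $m$ the sequence $(c^d_n\wedge z_{\alpha,m})_n$ is eventually constant. So its limit $\lwr_\alpha(d)\wedge z_{\alpha,m}$ belongs to the countable set $\{c\wedge z_{\alpha,m}\colon c\in\algc\}$.
\end{proof}

Define
\begin{align*}
L_\gamma&=\bigcup_{\alpha\leq\gamma}\bigcup_{m\in\omega}\{a\in\ma_\alpha\colon a\leq z_{\alpha,m}\},\\
E_\gamma&=\{\lwr_\alpha(d)\wedge z_{\alpha,m}\colon d\in D,\ \alpha\leq\gamma,\ m\in\omega\}.
\end{align*}
The sets $L_\gamma$ increase and their union is dense. They are closed under meets, since the meet of two elements is covered by the pair $(\alpha,m)$ with the larger $\alpha$. Each $E_\gamma$ is countable. If $a\in\ma_\alpha$, $a\leq z_{\alpha,m}$ and $a\leq d$, then $a\leq\lwr_\alpha(d)\wedge z_{\alpha,m}\leq d$. So Lemma \ref{chain} applies.
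\end{proof}

\begin{proposition}
If $\cof(\nul)=\omega_1$, then $D$ is interpolable.
\end{proposition}

\begin{proof}
The algebra $\leb$ has a dense subset of size $\cof(\nul)$ (see \cite{CKP}). Hence every $\ma_\alpha$, and so $\ma$, has a dense subset of size at most $\omega_1$. Apply Lemma \ref{chain} with $L_\gamma=E_\gamma$, using an increasing sequence of countable subalgebras whose union contains this subset.
\end{proof}

A Boolean algebra has the \emph{weak Freese--Nation property} if one can assign to each element $a$ a countable set $F(a)$ so that whenever $a\leq b$, there is $r\in F(a)\cap F(b)$ with $a\leq r\leq b$. The algebra $\mathcal P(\omega)$ has this property after adding $\omega_2$ Cohen reals to a model of $\CH$ (see \cite{FKS}). If $\mathcal P(\omega)$ has it, then so does the measure algebra of $2^\kappa$ for every $\kappa<\aleph_\omega$ (see \cite{FGSS}).

\begin{proposition}
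If $\con=\omega_2$ and $\mathcal P(\omega)$ has the weak Freese--Nation property, then $D$ is interpolable.
\end{proposition}

\begin{proof}
Let $F$ witness the weak Freese--Nation property of $\ma$. As $|\ma|=\omega_2$, we can write $\ma$ as the union of a continuous increasing chain $(\alg_\xi)_{\xi<\omega_2}$ of subalgebras of size at most $\omega_1$, closed under $F$, with $D\sub\alg_0$. Write each $\alg_\xi$ as the union of an increasing chain $(\algc_{\xi,\delta})_{\delta<\omega_1}$ of countable subalgebras closed under $F$, and put $E_\gamma=\algc_{0,\gamma}$.

By recursion on $\xi$ we define subalgebras $L_{\xi,\gamma}$, increasing in both indices, such that $\bigcup_\gamma L_{\xi,\gamma}=\alg_\xi$ and $E_\gamma$ interpolates between $L_{\xi,\gamma}$ and $D$. Let $L_{0,\gamma}=E_\gamma$, and take unions at limit stages. Let $L_{\xi+1,\gamma}$ be generated by $L_{\xi,\gamma}$ and all the algebras $\algc_{\xi+1,\delta}$ satisfying
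\begin{equation}\label{admitted}
\algc_{\xi+1,\delta}\cap\alg_\xi\sub L_{\xi,\gamma}.
\end{equation}
The left-hand side is countable, so each $\delta$ satisfies (\ref{admitted}) for all large $\gamma$. Hence $\bigcup_\gamma L_{\xi+1,\gamma}=\alg_{\xi+1}$.

The algebras $\algc_{\xi+1,\delta}$ form a chain and $E_\gamma$ is closed under finite joins. So it is enough to check interpolation for $l\wedge c\leq d$, where $l\in L_{\xi,\gamma}$, $d\in D$, and $c\in\algc_{\xi+1,\delta}$ for some $\delta$ satisfying (\ref{admitted}). We have $c\leq\neg l\vee d\in\alg_\xi$, so there is
\[r\in F(c)\cap F(\neg l\vee d)\sub\algc_{\xi+1,\delta}\cap\alg_\xi\sub L_{\xi,\gamma}\]
with $c\leq r\leq\neg l\vee d$. Then $l\wedge c\leq l\wedge r\leq d$, and the inductive hypothesis applies to $l\wedge r\in L_{\xi,\gamma}$.

Finally, use Lemma \ref{chain} with $L_\gamma=\bigcup_{\xi<\omega_2}L_{\xi,\gamma}$.
\end{proof}

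\section{Interpolation from strong liftings}\label{section:converse}

It remains to prove the other half of Theorem \ref{characterization}. Fix $D\sub\ma$ of size at most $\omega_1$. We attach to it a compact space, again in the spirit of Losert's example.

Let $Q\sub2^\omega$ be a Borel set such that both $Q$ and its complement have positive measure in every nonempty clopen set. For $\xi<\omega_1$ let $q_\xi=\{x\in\Omega\colon x(\xi)\in Q\}$. Let $\Lambda$ be the set of nonzero countable limit ordinals. Choose a set $J$ of countable successor ordinals and a bijection $j\mapsto(\alpha_j,d_j)$ from $J$ onto $\Lambda\times D$ such that $\alpha_j<j$. For $j\in J$ put
\[r_j=q_{\alpha_j}\wedge\lwr_{\alpha_j}(d_j),\qquad c_j=q_j\sm r_j.\]
Note that $r_j\in\ma_{\alpha_j+1}$ and $c_j\in\ma_{j+1}$. Let $\alg_D\sub\ma$ be generated by the clopen subsets of $\Omega$ and $\{c_j\colon j\in J\}$. Its Stone space $K_D$ has weight $\omega_1$ and carries a strictly positive measure $\mu_D$ with measure algebra $\ma$.

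\begin{theorem}\label{necessity}
If $\mu_D$ has a strong lifting, then $D$ is interpolable.
\end{theorem}

\begin{remark}\label{box}
By the choice of $Q$, a nonempty clopen subset of $\Omega$ meets every finite meet of elements $q_\xi$ and $\neg q_\xi$ in which no $q_\xi$ occurs with both signs.
\end{remark}

\begin{lemma}\label{flip}
Let $\alpha\in\Lambda$, $b\in\ma_\alpha$ and $u\in\alg_D$. If $u$ meets $b$, then $u$ meets $b\sm q_\alpha$.
\end{lemma}

\begin{proof}
We may assume that
\[u=v_0\wedge v_1\wedge\bigwedge_{j\in H_1}c_j\wedge\bigwedge_{j\in H_0}\neg c_j,\]
where $H_0,H_1\sub J$ are finite and disjoint, and $v_0,v_1$ are nonempty clopen sets depending on coordinates in $\alpha$ and in $\omega_1\sm\alpha$, respectively. Put
\begin{align*}
z&=b\wedge v_0\wedge\bigwedge_{j\in H_1\cap\alpha}c_j\wedge\bigwedge_{j\in H_0\cap\alpha}\neg c_j\wedge\bigwedge_{j\in H_1,\ \alpha_j<\alpha}\neg r_j,\\
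z'&=v_1\wedge\neg q_\alpha\wedge\bigwedge_{j\in H_1\sm\alpha}q_j\wedge\bigwedge_{j\in H_0\sm\alpha}\neg q_j\wedge\bigwedge_{j\in H_1,\ \alpha_j\geq\alpha}\neg q_{\alpha_j}.
\end{align*}
Then $z\in\ma_\alpha$ and $z\geq u\wedge b\neq0$. The element $z'$ depends on coordinates in $\omega_1\sm\alpha$. It is nonzero by Remark \ref{box}, as $J\cap\Lambda=\emptyset$. By independence $z\wedge z'\neq0$. Since $\neg q_j\leq\neg c_j$ and $\neg q_{\alpha_j}\leq\neg r_j$, we have $z\wedge z'\leq u\wedge(b\sm q_\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{necessity}]
Let $\rho$ be a strong lifting of $\mu_D$. For $\beta<\omega_1$ let $\alg_\beta\sub\ma_\beta$ be the countable algebra generated by the clopen sets depending on coordinates below $\beta$ and by $\{c_j\colon j\in J\cap\beta\}$.

For $\alpha\in\Lambda$ use Remark \ref{supports} to choose $p_{\alpha,k}$, $k\in\omega$, with supremum $q_\alpha$ and with $\supp(p_{\alpha,k})\sub\rho(q_\alpha)$. Take a countable $\beta(\alpha)>\alpha$ such that all $p_{\alpha,k}$ lie in $\ma_{\beta(\alpha)}$, and put
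\[E_\alpha=\{\upr_\alpha(u\wedge p_{\alpha,k})\colon u\in\alg_{\beta(\alpha)},\ k\in\omega\}\cup\{d_j\colon j\in J\cap\beta(\alpha)\}.\]
For $\gamma\notin\Lambda$ let $E_\gamma=\emptyset$.

For $a\in\ma^+$ choose a nonzero $b(a)\leq a$ with $\supp(b(a))\sub\rho(a)$, and then $\gamma(a)\in\Lambda$ with $a,b(a)\in\ma_{\gamma(a)}$. By independence $b(a)$ meets $q_{\gamma(a)}$, so it meets $p(a)=p_{\gamma(a),k}$ for some $k$. Put
\[a^*=b(a)\wedge\upr_{\gamma(a)}(p(a)).\]
Then $0\neq a^*\leq a$.

Suppose that $a=a_1\wedge\ldots\wedge a_n\leq d\in D$, where the $a_i$ are ordered so that $\alpha=\gamma(a_1)$ is the largest of the $\gamma(a_i)$. Write
\[\beta=\beta(\alpha),\qquad p=p(a_1),\qquad b=\bigwedge_ib(a_i),\qquad d'=\lwr_\alpha(d).\]
Then $a,b\in\ma_\alpha$, $b\leq a\leq d'$ and $\bigwedge_ia_i^*\leq b\wedge\upr_\alpha(p)$. Let $l\in J$ correspond to the pair $(\alpha,d)$, so that $c_l=q_l\sm(q_\alpha\wedge d')$. If $l<\beta$, then $e=d\in E_\alpha$ is as required. So assume that $l\geq\beta$.

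\begin{claim}
There is $u\in\alg_\beta$ such that $b\leq u$ and $u\wedge p\leq d'$.
\end{claim}

\begin{proof}
Otherwise the elements of $\alg_\beta$ lying above $b$, together with those lying above $p\sm d'$, form a centered family. Extend it to an ultrafilter $y$ on $\alg_\beta$. Every element of $y$ meets both $b$ and $p\sm d'$. Consider all elements of the form
\[w=u\wedge v\wedge c_l\wedge\bigwedge_{j\in H}\neg c_j,\]
where $u\in y$, $v$ is a clopen neighbourhood of the zero point of $\Omega$ depending on coordinates in $\omega_1\sm\beta$, and $H\sub J\sm(\beta\cup\{l\})$ is finite. This family is closed under meets and decides a set of generators of $\alg_D$.

Given such a $w$, let $v'=v\wedge q_l\wedge\bigwedge_{j\in H}\neg q_j$. It is nonzero by Remark \ref{box}, it is independent of $\ma_\beta$, and $w\geq u\wedge v'\wedge\neg(q_\alpha\wedge d')$. Therefore
\[w\wedge p\geq u\wedge(p\sm d')\wedge v'\neq0,\qquad w\wedge b\geq u\wedge(b\sm q_\alpha)\wedge v'\neq0,\]
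where the second relation uses Lemma \ref{flip}. So the elements $w$ generate an ultrafilter $x\in K_D$ with
\[x\in\supp(b)\cap\supp(p)\sub\bigcap_i\rho(a_i)\cap\rho(q_\alpha)=\rho(a\wedge q_\alpha)\sub\supp(a\wedge q_\alpha).\]
This is impossible, because $c_l\in x$ and $a\wedge q_\alpha\leq d'\wedge q_\alpha$ does not meet $c_l$.
\end{proof}

For $u$ as in the claim let $e=\upr_\alpha(u\wedge p)\in E_\alpha$. As $d'\in\ma_\alpha$, we have
\[\bigwedge_ia_i^*\leq b\wedge\upr_\alpha(p)=\upr_\alpha(b\wedge p)\leq e\leq d'\leq d.\qedhere\]
\end{proof}

Theorem \ref{characterization} follows from Theorems \ref{sufficiency} and \ref{necessity}. It shows in particular that the random reals of Section \ref{section:forcing} are needed only for the additional properties of the example.

\begin{corollary}
The principle $(*)$ implies that $\SL$ fails.
\end{corollary}

\begin{proof}
Regard $\leb$ as the subalgebra $\ma_1$ of $\ma$, and let $W_{n,k}$ and $a_S$ be as in Section \ref{section:example}. Let $X$ witness $(*)$, and let $D$ consist of the elements
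\[d_{f,m}=\neg\bigvee_{n\geq m}W_{n,f(n)}\qquad(f\in X,\ m\in\omega).\]
Suppose that $D$ is interpolable. Formula (\ref{mixing}) holds for all $b\in\ma$, so for $e\in\ma^+$ there is $h_e\in\omega^\omega$ such that $e$ meets $W_{n,k}$ whenever $k\geq h_e(n)$. For $\gamma<\omega_1$ choose $g_\gamma$ with $h_e\leq^*g_\gamma$ for all nonzero $e\in E_\gamma$.

Let $S$ be any slalom and $\gamma=\gamma(a_S)$. If $f\in X$ and $f\in^*S$, then $a_S\leq d_{f,m}$ for some $m$, so $0\neq a_S^*\leq e\leq d_{f,m}$ for some $e\in E_\gamma$. Hence $f\leq^*h_e\leq^*g_\gamma$. This contradicts $(*)$ for $G=\{g_\gamma\colon\gamma<\omega_1\}$.
\end{proof}

\begin{thebibliography}{FGSS01}

\bibitem[BJ95]{BJ}
T.~Bartoszy\'nski and H.~Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem[BK04]{BK}
M.~R.~Burke and M.~Kada, \emph{Hechler's theorem for the null ideal}, Arch. Math. Logic 43 (2004), 703--722.

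\bibitem[CFZ94]{CFZ}
T.~Carlson, R.~Frankiewicz and P.~Zbierski, \emph{Borel liftings of the measure algebra and the failure of the continuum hypothesis}, Proc. Amer. Math. Soc. 120 (1994), 1247--1250.

\bibitem[CKP85]{CKP}
J.~Cicho\'n, A.~Kamburelis and J.~Pawlikowski, \emph{On dense subsets of measure algebras}, Proc. Amer. Math. Soc. 94 (1985), 142--146.

\bibitem[Fre77]{Fremlin77}
D.~H.~Fremlin, \emph{On two theorems of Mokobodzki}, unpublished note, 1977.

\bibitem[Fre]{Fremlin}
D.~H.~Fremlin, \emph{Measure Theory}, Volumes 3--5, Torres Fremlin, 2002--2008.

\bibitem[FGSS01]{FGSS}
S.~Fuchino, S.~Geschke, S.~Shelah and L.~Soukup, \emph{On the weak Freese--Nation property of complete Boolean algebras}, Ann. Pure Appl. Logic 110 (2001), 89--105.

\bibitem[FKS96]{FKS}
S.~Fuchino, S.~Koppelberg and S.~Shelah, \emph{Partial orderings with the weak Freese--Nation property}, Ann. Pure Appl. Logic 80 (1996), 35--54.

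\bibitem[Gra75]{Graf}
S.~Graf, \emph{On the existence of strong liftings in second countable topological spaces}, Pacific J. Math. 58 (1975), 419--426.

\bibitem[GG91]{GG}
S.~Grekas and C.~Gryllakis, \emph{Completion regular measures on product spaces with application to the existence of Baire strong liftings}, Illinois J. Math. 35 (1991), no.~2.

\bibitem[IT69]{IT}
A.~Ionescu Tulcea and C.~Ionescu Tulcea, \emph{Topics in the Theory of Lifting}, Springer, 1969.

\bibitem[Kun80]{Kunen}
K.~Kunen, \emph{Set Theory: An Introduction to Independence Proofs}, North-Holland, 1980.

\bibitem[Los79]{Losert}
V.~Losert, \emph{A measure space without the strong lifting property}, Math. Ann. 239 (1979), 119--128.

\bibitem[Mok75]{Mokobodzki}
G.~Mokobodzki, \emph{Rel\`evement bor\'elien compatible avec une classe d'ensembles n\'egligeables. Application \`a la d\'esint\'egration des mesures}, S\'eminaire de Probabilit\'es IX, Lecture Notes in Math. 465, Springer, 1975, 437--442.

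\end{thebibliography}

\end{document}
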